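# Non-Local Cell Adhesion Models: Global Branches, Stability and the Complete Set of Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cells that adhere to one another gather into aggregates. In the non-local model of Armstrong, Painter and Sherratt these aggregates are steady states. For linear adhesion and the uniform sensing kernel on a circle, Buttenschön and Hillen proved that at least two solutions with $n$ spikes exist beyond the $n$-th bifurcation value.

We extend their theorem to all increasing adhesion functions of subquadratic growth, under a sign condition on the kernel. The condition is automatic for non-increasing kernels and for spikes at least one sensing diameter apart. For linear adhesion and positive definite interactions it is also necessary.

For the model of Buttenschön and Hillen we then determine every steady state. The steady state equation turns out to be the travelling wave equation of the Toda lattice. The $n$-spiked solutions are elliptic functions, and we count them exactly. The only stable patterns have a single spike. All remaining steady states fill tori, which we classify by concave polygons with the help of an obstacle problem.

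## 1. Introduction

### 1.1. The adhesion model

A cell probes its surroundings with protrusions, binds to the cells that it finds, and is pulled towards the side that offers more bonds. Armstrong, Painter and Sherratt [APS] turned this mechanism into an equation for the cell density $u$. On the circle $S^1_L$ of length $L>2$, with sensing radius one, it reads

$$u_t=u_{xx}-\alpha\,(u\,\mathcal K[u])_x,\qquad \mathcal K[u](x)=\int_{-1}^1h(u(x+r))\,\Omega(r)\,dr. \tag{1.1}$$

Here $\alpha>0$ is the adhesion strength, and $\Omega(r)=\operatorname{sgn}(r)\,\omega(|r|)$ is extended by zero outside $[-1,1]$. We assume throughout:

- **(K)** $\omega\in L^\infty(0,1)$, $\omega\ge0$ and $\int_0^1\omega=\frac12$.
- **(H)** $h\in C[0,\infty)\cap C^2(0,\infty)$, $h\ge0$, $h'>0$, and $h(u)=o(u^2)$ as $u\to\infty$.

We call the case $h(u)=u$, $\omega\equiv\frac12$ the *uniform model*.

Bars denote averages, and $\bar u>0$ is fixed. A *steady state* is a non-negative $C^1$ function with average $\bar u$ and constant flux $u'-\alpha u\mathcal K[u]$. For $n\ge1$ put

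$$P=\frac Ln,\qquad \theta=\frac{\pi n}{L},\qquad M_n=\int_0^1\omega(r)\sin(2\theta r)\,dr,\qquad \alpha_n=\frac{\theta}{\bar u\,h'(\bar u)M_n}.$$

Let $\mathcal S_n^-$ be the set of even, $P$-periodic $C^2$ functions with $u'<0$ on $(0,P/2)$ and $u''(0)<0<u''(P/2)$. Let $\mathcal S_n^+$ consist of their shifts by $P/2$. Elements of $\mathcal S_n^\pm$ are called *$n$-spiked*.

### 1.2. Prior work

The main theorem of Buttenschön and Hillen [BH] concerns the uniform model. It states that if $M_n>0$ and $\alpha>\alpha_n$, then each of $\mathcal S_n^\pm$ contains a steady state. They ask for extensions to other $h$ and $\omega$. They also leave open secondary bifurcations and stability away from the bifurcation points.

For $h(u)=u$, equation (1.1) is a McKean–Vlasov equation. Its local bifurcations and phase transitions are studied in [CGPS, BBR, CS, MR]. For a class of localized attractive potentials, Gerber et al. [GGHPS] proved that non-constant *global* minimizers of the free energy have one peak. Potts and Painter [PP] asked, for a closely related equation, whether a state with several peaks can be stable. Carrillo, Salmaniw and León Villares [CSV] found secondary bifurcations numerically for several kernels.

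We borrow the following ideas.

- Convolution with a bell-shaped periodic kernel preserves bell shape; see [HM, Ho].
- The elliptic solutions of Section 5 are Toda's cnoidal waves [To], and their stability and uniqueness as solutions of (1.1) are proved here.
- The reflection argument in Section 6 adapts one of Pacella and Weth [PW].
- Deducing finite type from a finite-dimensional kernel goes back to Pinkall and Sterling [PS] and Hitchin [Hi].

Time-periodic finite-gap Toda waves with small gaps were used in [DKV], and the frequency map of the periodic Toda lattice is studied in [HK]. We are not aware of an earlier link between (1.1) and the Toda lattice, or of a classification of its periodic travelling waves.

### 1.3. Outline of the main results

We address four questions.

1. For which $h$ and $\omega$ do the global $n$-spiked branches exist?
2. How many $n$-spiked solutions are there?
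3. Which steady states are stable?
4. What are all the steady states?

The first answer involves the *folded kernel* $\Omega_P(r)=\sum_{j\in\mathbb Z}\Omega(r+jP)$ and the condition

$$\Omega_P\ge0\quad\text{a.e. on }(0,P/2). \tag{F}$$

Condition (F) holds for every $\omega$ if $n\le L/2$, because then $\Omega_P=\Omega$ on $(0,P/2)$. It holds for every $n$ if $\omega$ is non-increasing, because $\Omega_P(r)=\sum_{j\ge0}[\Omega(jP+r)-\Omega(jP+P-r)]$.

**Theorem 1.1.** *Let $M_n>0$.*

1. *If (F) holds, there are two closed connected sets $\mathfrak C_n^\pm$ of steady states $(\alpha,u)$ that meet only at $(\alpha_n,\bar u)$ and otherwise lie in $(0,\infty)\times\mathcal S_n^\pm$. Each contains a solution for every $\alpha>\alpha_n$.*
2. *Let $h(u)=u$ and $M_{kn}\ge0$ for all $k\ge1$. If (F) fails, there is no $n$-spiked steady state for large $\alpha$.*

In the uniform model $M_n=\sin^2\theta/(2\theta)$. For $\theta\notin\pi\mathbb Z$ and $0<q<1$ define

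$$B(q)=\frac1{\sin^2\theta}-8\sum_{k\ge1}\frac{kq^{2k}}{1-q^{2k}}\cos2k\theta,\qquad u_{n,q}(x)=\bar u\Big(1+\frac8{B(q)}\sum_{k\ge1}\frac{kq^k}{1-q^{2k}}\cos2k\theta x\Big).$$

**Theorem 1.2.** *Consider the uniform model with $M_n>0$. The steady states in $\mathcal S_n^-$ are exactly the functions $u_{n,q}$, with $\alpha=2\theta^2B(q)/\bar u$. Their number, and likewise the number in $\mathcal S_n^+$, is as follows.*

1. *If $\cos2\theta\le0$, there is none for $\alpha\le\alpha_n$ and exactly one for $\alpha>\alpha_n$.*
2. *If $\cos2\theta>0$, the branch has a single fold, at some $\alpha_n^*<\alpha_n$. There is none for $\alpha<\alpha_n^*$, one for $\alpha=\alpha_n^*$, two for $\alpha_n^*<\alpha<\alpha_n$, and one for $\alpha\ge\alpha_n$.*

Stability below means linear stability under mass-preserving perturbations; it is defined precisely in Section 6.

**Theorem 1.3.** *Let $h(u)=u$.*

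1. *Let $u$ be a non-constant steady state that is not unstable. If $\omega$ is non-increasing, or if $u$ has a reflection symmetry, then a translate of $u$ lies in $\mathcal S_1^-$.*
2. *In the uniform model, $u_{1,q}$ is stable if $B'(q)>0$ and unstable if $B'(q)<0$. Every non-constant steady state that is not a translate of some $u_{1,q}$ is unstable.*

Write $\{\cdot\}$ for the fractional part. A finite non-empty set $S$ of positive integers is *admissible* if the points $(\{n/L\},\,n/L)$, $n\in S$, have distinct abscissae in $(0,1)$ and lie, together with $(0,0)$ and $(1,0)$, on the graph of a strictly concave function.

**Theorem 1.4.** *In the uniform model there are numbers $\gamma_S\in(0,\infty)$ such that the set of all non-constant steady states $(\alpha,u)$ is a disjoint union*

$$\bigsqcup_{S\text{ admissible}}\ \bigsqcup_{0<\gamma<\gamma_S}\mathfrak T(S,\gamma).$$

*These sets have the following properties.*

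1. *$\mathfrak T(S,\gamma)$ is a torus of dimension $|S|$. On it $\alpha$ is constant, and $\alpha u/2$ has geometric mean $\gamma^2$.*
2. *The circles $\mathfrak T(\{n\},\gamma)$ are the translation orbits of the functions $u_{n,q}$.*
3. *As $\gamma\uparrow\gamma_S$, the tori accumulate at steady states that belong to a proper subset of $S$. The empty set stands for $u\equiv\bar u$, and it can occur only if the values $\alpha_n$, $n\in S$, all coincide.*

Section 2 states the results that we quote, and Section 3 establishes basic properties of steady states. Sections 4 to 7 prove the four theorems in order.

## 2. Preliminaries

### 2.1. Abstract bifurcation theory

We use Rabinowitz's theorem [R, Theorem 1.3]. Consider the equation $v=\alpha Tv+H(\alpha,v)$ in a Banach space. Assume that $T$ is linear and compact, that $H$ is continuous and compact, and that $H=o(\|v\|)$ locally uniformly in $\alpha$.

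Let $1/\alpha_*$ be an algebraically simple eigenvalue of $T$. Then the closure of the set of non-trivial solutions has a component through $(\alpha_*,0)$. This component is unbounded or contains a point $(\alpha,0)$ with $\alpha\ne\alpha_*$.

### 2.2. The Toda lattice and finite-gap sets

Given bounded sequences $a_j>0$ and $b_j\in\mathbb R$, let $J$ be the Jacobi matrix on $\ell^2(\mathbb Z)$ with $J_{jj}=b_j$ and $J_{j,j+1}=J_{j+1,j}=\sqrt{a_j}$. Put $F_{k,j}=(J^k)_{jj}$ and $G_{k,j}=\sqrt{a_j}\,(J^k)_{j,j+1}$. The $k$-th Toda flow is

$$\dot a_j=a_j(F_{k,j+1}-F_{k,j}),\qquad \dot b_j=G_{k,j}-G_{k,j-1}.$$

The first flow is the Toda lattice. Bounded solutions are unique, and the flows commute with each other and with the shift in $j$ [Te, Chapter 12].

A *finite-gap set* $E$ is a union of $g+1$ disjoint non-degenerate compact intervals, called bands. Let $R$ be the monic polynomial whose roots are their endpoints, and choose $\sqrt R\sim\lambda^{g+1}$ at infinity. Let $R_1$ and $R_2$ be the monic real polynomials of degrees $g$ and $g+1$ determined by

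$$\int_{\text{gap}}\frac{R_i}{\sqrt R}\,d\lambda=0\quad\text{for every gap},\qquad \frac{R_2}{\sqrt R}=1+O(\lambda^{-2}).$$

For $\operatorname{Im}\lambda\le0$ define

$$\zeta(\lambda)=\frac i\pi\int_{\max E}^\lambda\frac{R_1}{\sqrt R}\,d\lambda,\qquad \varphi(\lambda)=\frac i{2\pi}\int_{\max E}^\lambda\frac{R_2}{\sqrt R}\,d\lambda.$$

Both functions are real on $E$. On the $j$-th gap their real parts are constants, which we call $A_j$ and $U_j$. On the two unbounded components of $\mathbb R\setminus E$ we have $\operatorname{Re}\varphi=0$. Let $\gamma$ be the logarithmic capacity of $E$.

Let $\mathfrak T(E)$ be the set of Jacobi matrices with spectrum $E$ whose diagonal Green functions are purely imaginary a.e. on $E$. We quote three classical facts. For (T1) and (T2) see [Te, Chapters 8, 9, 12, 13] and [CSZ]. The flows in [Te] run at twice our speed. For (T3) see [EY].

**(T1)** If $J$ is almost periodic and is stationary for a non-trivial linear combination of the first $N$ flows, then $J\in\mathfrak T(E)$ for a finite-gap set $E$ with at most $N-1$ gaps. (Almost periodicity serves to exclude isolated eigenvalues.)

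**(T2)** The Abel map is a homeomorphism from $\mathfrak T(E)$ onto $\mathbb R^g/\mathbb Z^g$. It turns the shift into translation by $(A_j)$. It turns the Toda flows into linear flows whose velocities span $\mathbb R^g$, and the first flow has velocity $(U_j)$. Every $J\in\mathfrak T(E)$ satisfies $(a_1\cdots a_N)^{1/N}\to\gamma^2$.

**(T3)** Write $\zeta=\xi+i\eta$ and $\Sigma=\{0<\xi<1,\ \eta>0\}$. The function $\zeta$ maps the lower half-plane conformally onto a *comb*, that is, onto $\Sigma$ with slits $\{A_j\}\times(0,\eta_j]$ removed. Bands go to the base, gaps go to slits, and $\lambda=\gamma e^{-i\pi\zeta}+O(1)$ at infinity.

Every $\gamma>0$ and every finite comb arise in this way from a set $E$, unique up to translation. Suitably translated, $E$ depends continuously on $\gamma$ and on the heights $\eta_j\ge0$. Height zero means that the gap is closed.

## 3. Basic Properties

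### 3.1. Properties of steady states

Put $W(x)=\int_{|x|}^\infty\Omega(r)\,dr$. Then $W'=-\Omega$ and $\mathcal K[u]=(W*h(u))'$. Convolution with $W$ multiplies $\cos2\theta x$ and $\sin2\theta x$ by $M_n/\theta$.

**Lemma 3.1.** *The steady states are the positive $C^2$ functions with average $\bar u$ that satisfy*

$$\log u-\alpha\,W*h(u)=\text{const}. \tag{3.1}$$

*For bounded $\alpha$, the functions $\log u$ are bounded in $C^2$.*

*Proof.* Put $\Phi=W*h(u)$ and let $c$ be the flux. Then $(ue^{-\alpha\Phi})'=ce^{-\alpha\Phi}$. Integrating over the circle gives $c=0$. This yields positivity and (3.1), and hence $u\in C^2$. The converse is immediate.

Let $M=\max u$ and $D=\max|u'/u|$. By (H), $h(u)\le\varepsilon u^2+C_\varepsilon$ for every $\varepsilon>0$. Therefore

$$D\le\alpha\|\omega\|_\infty L\,(\varepsilon M\bar u+C_\varepsilon),\qquad L\bar u\ge M\int_0^1e^{-Dx}dx\ge\frac M{1+D}.$$

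For small $\varepsilon$ these inequalities bound $M$ and $D$. Since $u$ takes the value $\bar u$, $\log u$ is bounded in $C^1$. By (3.1) it is bounded in $C^2$. ∎

### 3.2. A non-local maximum principle

**Lemma 3.2.** *Assume (F) and $M_n>0$, and let $I=(0,P/2)$. For a positive, continuous, even, $P$-periodic weight $m$, consider the operator $\phi\mapsto W*(m\phi)$ on odd $P$-periodic functions.*

1. *Its largest eigenvalue $\mu(m)$ is positive and simple. The eigenfunction can be chosen with $\phi>0$ on $I$ and $\phi'(0)>0>\phi'(P/2)$.*
2. *No other eigenvalue has an eigenfunction of one sign on $I$.*
3. *If $m\le\tilde m$ and $m\not\equiv\tilde m$, then $\mu(m)<\mu(\tilde m)$.*

*Proof.* Let $W_P$ be the $P$-periodization of $W$. On $I$ the operator has the form $\int_Ik(x,y)m(y)\phi(y)\,dy$, where

$$k(x,y)=W_P(x-y)-W_P(x+y)=\int_{|x-y|}^{\min(x+y,\,P-x-y)}\Omega_P(r)\,dr\ge0 .$$

It is compact and self-adjoint in $L^2(I,m\,dx)$.

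Since $M_n=\int_I\Omega_P(r)\sin2\theta r\,dr>0$, we can fix $r\in I$ in the essential support of $\Omega_P$. Then $k(x,y)>0$ for $y$ in the non-empty open interval

$$N(x)=\{y\in I:\ |x-y|<r<\min(x+y,\,P-x-y)\}.$$

Moreover, $y\in N(x)$ if and only if $x\in N(y)$. In particular $\mu(m)>0$.

If $\phi$ maximizes the Rayleigh quotient, so does $|\phi|$, which is therefore an eigenfunction. Suppose that $|\phi|(x)=0$ for some $x\in I$. Then $\phi=0$ on $N(x)$. Repeating the argument, $\phi=0$ on $N(y)$ for each $y\in N(x)$, and $N(y)$ is a neighbourhood of $x$. So the zero set is open and closed in $I$, hence empty. Thus $\mu(m)$ is simple and we may take $\phi>0$ on $I$. Differentiating the eigenvalue equation gives

$$\mu\phi'(0)=2\int_I\Omega_P\,m\phi\,dy>0,\qquad \mu\phi'(P/2)=-2\int_I\Omega_P(P/2-y)\,m\phi\,dy<0 .$$

Part 2 follows from orthogonality. For part 3, let $\tilde\phi$ be the positive eigenfunction for $\tilde m$. Symmetry of $k$ gives $\mu(m)\int_I\tilde m\phi\tilde\phi=\mu(\tilde m)\int_Im\phi\tilde\phi$. ∎

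By (3.1), the function $\phi=u'/u$ satisfies $\phi=W*(\alpha uh'(u)\phi)$. Lemma 3.2 therefore has the following consequence.

**Corollary 3.3.** *Assume (F) and $M_n>0$. A non-constant, even, $P$-periodic steady state that is monotone on $I$ is $n$-spiked.*

## 4. Global Bifurcation

### 4.1. Global branches for general adhesion functions

*Proof of Theorem 1.1(1).* Let $X$ be the space of even, $P$-periodic $C^2$ functions of average zero, and let $\Pi$ subtract the average. Writing $u=\bar u\,e^v/\overline{e^v}$ turns (3.1) into

$$v=\alpha\,\Pi\,W*h\big(\bar u\,e^v/\overline{e^v}\big),\qquad v\in X.$$

The right-hand side is continuously differentiable as a map from $C^1$ to $C^2$, hence compact on $X$. Its linearization at zero is $\alpha T$, where $Tv=\bar uh'(\bar u)\,W*v$.

The operator $T$ is diagonal in the cosine basis, with eigenvalues $\bar uh'(\bar u)M_{kn}/(k\theta)$. For $k\ge2$, condition (F) and the inequality $|\sin kt|<k\sin t$ on $(0,\pi)$ give $|M_{kn}|<kM_n$. So $1/\alpha_n$ is algebraically simple. Let $\mathfrak C$ be the component given by Rabinowitz's theorem, and put

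$$\mathfrak D=\{(\alpha_n,0)\}\cup\{(\alpha,v)\in\mathfrak C:\ \alpha>0,\ v\in\mathcal S_n^+\cup\mathcal S_n^-\}.$$

We use one observation twice. If non-trivial solutions $(\alpha_j,v_j)$ tend to $(\alpha,0)$, then a subsequence of $v_j/\|v_j\|$ converges in $X$ to some $\phi\ne0$ with $\phi=\alpha T\phi$.

*$\mathfrak D$ is open in $\mathfrak C$.* The sets $\mathcal S_n^\pm\cap X$ are open in $X$. For $\alpha=\alpha_n$ the limit $\phi$ is a multiple of $\cos2\theta x$, so non-trivial solutions near $(\alpha_n,0)$ are $n$-spiked. No other trivial point of $\mathfrak C$ is near $(\alpha_n,0)$, because $1/\alpha_n$ is an isolated eigenvalue.

*$\mathfrak D$ is closed.* Let $(\alpha,v)$ be a limit of $n$-spiked solutions in $\mathfrak D$. If $v\ne0$, then $\alpha>0$ and Corollary 3.3 applies. If $v=0$, then $\phi$ is non-constant and monotone on $I$. Its coefficient of $\cos2\theta x$ is therefore non-zero, which forces $\alpha=\alpha_n$.

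Hence $\mathfrak C=\mathfrak D$. It contains no second trivial point, so it is unbounded. By Lemma 3.1 it is unbounded in $\alpha$.

Let $\mathfrak C_n^\pm$ consist of $(\alpha_n,0)$ and the part of $\mathfrak C$ with $v\in\mathcal S_n^\pm$. These closed sets meet in one point and have connected union, so each is connected. The shift by $P/2$ exchanges them, so both are unbounded in $\alpha$. ∎

### 4.2. Necessity of the sign condition

*Proof of Theorem 1.1(2).* Let $u_j\in\mathcal S_n^-$ be steady states for a sequence of adhesion strengths $\beta_j\to\infty$. We show that $W_P$ is non-increasing on $I$, which is (F).

We work on the circle of length $P$, where $W_P$ has non-negative Fourier coefficients. Write $\hat f=\int f\cos2\theta x\,dx$ and $v_j=\log u_j$. After passing to a subsequence, $u_j$ converges weakly to a measure $\nu$, and $W_P*u_j$ converges uniformly to $\Phi=W_P*\nu$.

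**Step 1: $\hat\nu>0$.** Each $u_j$ is a constant plus a positive mixture of the indicator functions of intervals $[-t,t]$, $0<t<P/2$. We have $\|\mathbf 1_{[-t,t]}-2t/P\|_1\le C\sin2\theta t$, and therefore $\|u_j-\bar u\|_1\le C\hat u_j$. By (3.1),

$$\hat v_j=\beta_jM_n\hat u_j/\theta,\qquad \|v_j'\|_\infty\le C\beta_j\|u_j-\bar u\|_1\le C\hat v_j .$$

Integration by parts shows that $p_j=|v_j'|\sin(2\theta x)/(\theta\hat v_j)$ is a probability density on $I$. These densities are uniformly bounded, and

$$\int_Iu_jp_j\,dx=\hat u_j/\hat v_j\to0 .$$

If $\hat\nu=0$, then $u_j\to\bar u$ in $L^1$, and the same integral tends to $\bar u$. This is a contradiction.

**Step 2: $\nu$ is a point mass.** By Step 1, $\Phi$ is non-constant. It is even and non-increasing on $I$. Since $u_j$ is proportional to $\exp(\beta_jW_P*u_j)$, the function $\Phi$ is maximal on the support of $\nu$.

Write $\nu=m\delta_0+\rho$, where $\rho\in L^1$ is even and non-increasing on $I$. Suppose that $\rho\ne0$. Then its support is $[-s,s]$ with $0<s<P/2$, and $\Phi$ is constant there.

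Put $D_\varepsilon f(x)=2f(x)-f(x+\varepsilon)-f(x-\varepsilon)$. Since $W_P*\rho\in C^1$ and $D_\varepsilon\Phi(0)=0$, we get $mD_\varepsilon W_P(0)=o(\varepsilon)$. Non-negativity of the Fourier coefficients gives $|D_\varepsilon W_P|\le D_\varepsilon W_P(0)$. Hence $D_\varepsilon\Phi=o(\varepsilon)$ uniformly.

Now $D_\varepsilon\Phi$ vanishes on $[-s+\varepsilon,s-\varepsilon]$, and the rest of the support has $\nu$-measure $O(\varepsilon)$. So $\int D_\varepsilon\Phi\,d\nu=o(\varepsilon^2)$. However, the Fourier series of this integral has non-negative terms, and by Step 1 the first is at least $c\varepsilon^2$ with $c>0$.

This contradiction shows that $\rho=0$. Thus $W_P=\Phi/m$ is non-increasing on $I$. ∎

**Example 4.1.** Let $L=n\ge3$ and $\omega(r)=\frac12+\frac14(\sin2\pi r+\sin4\pi r)$. Then $M_n=M_{2n}=\frac18$, and $M_{kn}=0$ for $k\ge3$. The folded kernel $\Omega_1(r)=\frac12\sin2\pi r\,(1+2\cos2\pi r)$ is negative on $(\frac13,\frac12)$. So the theorem of [BH] does not extend to all kernels with $M_n>0$.

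## 5. Spiked Solutions of the Uniform Model

### 5.1. The Toda structure

In the uniform model $W=\Lambda/2$, where $\Lambda(x)=(1-|x|)_+$. With $a=\alpha u/2$, equation (3.1) becomes

$$\log a-\Lambda*a=\text{const}. \tag{5.1}$$

Conversely, a positive $L$-periodic solution of (5.1) gives the steady state $u=\bar u\,a/\bar a$ with $\alpha=2\bar a/\bar u$. Solutions are smooth.

Write $f_\pm(x)=f(x\pm1)$ and $b(x)=\int_{x-1}^xa$. Then (5.1) is equivalent to

$$a'=a(b_+-b),\qquad b'=a-a_-. \tag{5.2}$$

So $a_j(x)=a(x+j)$, $b_j(x)=b(x+j)$ is a solution of the Toda lattice, with $x$ as time.

Let $J(x)$ be its Jacobi matrix, and put $F_k=F_{k,0}$ and $G_k=G_{k,0}$. For example,

$$F_1=b,\qquad G_1=a,\qquad F_2=b^2+a+a_-,\qquad G_2=a(b+b_+).$$

The linearization of the left side of (5.1) is $\mathcal Ly=y/a-\Lambda*y$.

**Lemma 5.1.** *For every $k\ge1$,*

$$F_k'=G_k-(G_k)_-,\qquad G_k'=a\big((F_k)_+-F_k\big),\qquad \mathcal LG_k'=0 .$$

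*Proof.* Let $K$ be the skew-symmetric tridiagonal matrix with $K_{j,j+1}=\sqrt{a_j}/2$. System (5.2) says that $J'=[K,J]$. Hence $Y=J^k$ satisfies $Y'=[K,Y]$.

The $(0,0)$ entry is the first identity. The $(0,1)$ entry, simplified with $[J,Y]_{01}=0$, is

$$Y_{01}'=\sqrt a\,(Y_{11}-Y_{00})-\tfrac12(b_+-b)Y_{01}.$$

This gives the second identity. Finally,

$$\frac{G_k'(x)}{a(x)}=\int_x^{x+1}\big(G_k(s)-G_k(s-1)\big)ds=(\Lambda*G_k')(x).\qquad∎$$

### 5.2. Uniqueness

If $\theta\in\pi\mathbb Z$, then $\Lambda*a$ is constant for $P$-periodic $a$, and (5.1) has only constant $P$-periodic solutions. So let $\theta\notin\pi\mathbb Z$.

Let $\wp$ be the Weierstrass function with real period $P$, imaginary half-period $\omega_3$, and nome $q=e^{2i\theta\omega_3}\in(0,1)$. Define

$$a_q(x)=\wp(1)-\wp(x+\omega_3).$$

This function is positive and lies in $\mathcal S_n^-$. The Fourier expansions of $\wp$ [DLMF, §23.8] give

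$$\bar a_q=\theta^2B(q),\qquad \bar u\,a_q/\bar a_q=u_{n,q}.$$

Take two logarithmic derivatives of the identity $\wp(1)-\wp(z)=\sigma(z+1)\sigma(z-1)/(\sigma(z)\sigma(1))^2$. The result is

$$(\log a_q)''=(a_q)_+-2a_q+(a_q)_-=(\Lambda*a_q)''.$$

By periodicity, $a_q$ solves (5.1).

**Lemma 5.2.** *Let $a$ be a non-constant solution of (5.1) with minimal period $P$. If $G_2'=ca'$ for some constant $c$, then $a$ is a translate of some $a_q$.*

*Proof.* We have $G_2=ca+d$ for a constant $d$. By Lemma 5.1, $F_2-cb$ is also constant. With $\beta=b-c/2$ and a constant $e$, we obtain

$$\beta_++\beta=d/a,\qquad \beta_+-\beta=a'/a,\qquad \beta^2+a+a_-=e .$$

The last identity and its shift give $\beta'=2a-e+\beta^2$ and $\beta_+'=e-2a-\beta_+^2$. Therefore

$$(a\beta\beta_+)'=a(\beta_+-\beta)(2a-e)=(2a-e)a'.$$

Since $4a^2\beta\beta_+=d^2-a'^2$, integration yields

$$a'^2=p(a),\qquad p\text{ a cubic polynomial with leading coefficient }-4. \tag{5.3}$$

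A non-constant periodic solution of (5.3) oscillates between the two largest of three simple real roots. Hence, after a translation, $a=C-\wp(x+\omega_3)$ for a rectangular lattice with real period $P$.

Then $a-a_q$ is constant, so (5.1) gives $(\log a)''=(\log a_q)''$. Thus $a/a_q$ is constant as well. Since $a_q$ is non-constant, $a=a_q$. ∎

**Proposition 5.3.** *Every solution $a\in\mathcal S_n^-$ of (5.1) equals some $a_q$.*

*Proof.* The function $G_2(x)=a(x)\int_{x-1}^{x+1}a$ is even and $P$-periodic. By Lemma 5.1, both $a'/a$ and $G_2'/a$ are odd solutions of $\phi=\Lambda*(a\phi)$.

The uniform kernel satisfies (F), and $a'/a$ has one sign on $I$. By Lemma 3.2 the eigenvalue is simple, so $G_2'=ca'$. Now apply Lemma 5.2. Both $a$ and $a_q$ have a maximum at $0$, so no translation is needed. ∎

### 5.3. Bifurcation type

**Lemma 5.4.** *Every critical point of $B$ in $(0,1)$ is a non-degenerate minimum, and $B(q)\to\infty$ as $q\to1$.*

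*Proof.* By symmetry we may assume $0<\theta\le\pi/2$. Write $q=e^{-\pi/s}$. We treat two ranges of $s$.

**The range $s\ge2$.** We have $B=-\partial_\theta^2\log\vartheta_1(\theta,q)$. Jacobi's imaginary transformation and the product formula for $\vartheta_1$ give

$$B=\frac{2s}\pi+\sum_{m\in\mathbb Z}\frac{f(s\theta_m)}{\theta_m^2},\qquad f(y)=\frac{y^2}{\sinh^2y},\qquad\theta_m=|\theta+m\pi|\ge\theta .$$

In particular $B\to\infty$ as $s\to\infty$.

The Langevin function $\ell(y)=\coth y-1/y$ is increasing and concave on $(0,\infty)$, and

$$f'=-2f\ell<0,\qquad f''=2f\,(2\ell^2-\ell').$$

Hence $-f'(y)/y$ decreases and $2\ell^2-\ell'$ increases. At $y=6/5$ we have $-f'/y=0.385\ldots$, $2\ell^2=0.268\ldots$ and $\ell'=0.255\ldots$.

If $s\theta\le6/5$, keeping only the term $m=0$ gives $B_s\le2/\pi-0.38\,s<0$. If $s\theta>6/5$, then $B_{ss}=\sum_mf''(s\theta_m)>0$. The claim follows in this range.

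**The range $s\le2$.** Here $Q=q^2\le e^{-\pi}<1/20$. We compute $B_Q=-8(1-Q)^{-2}\,\Gamma$, where

$$\Gamma=\cos2\theta+\sum_{k\ge2}w_k\cos2k\theta,\qquad w_k=\frac{k^2Q^{k-1}}{(1+Q+\dots+Q^{k-1})^2}.$$

Each $w_k$ increases with $Q$ and satisfies $w_k\le k^2Q^{k-1}$ and $w_k'\le k^2(k-1)Q^{k-2}$. For $Q\le1/20$ this gives

$$\sum_{k\ge2}w_k<\tfrac14,\qquad w_2'=\frac{4(1-Q)}{(1+Q)^3}>3,\qquad\sum_{k\ge3}w_k'<1.1 .$$

If $\Gamma=0$, then $|\cos2\theta|<\frac14$, so $\cos4\theta<-\frac78$. Hence $\Gamma_Q<-\frac{21}8+1.1<0$, which means that $B_{QQ}>0$. ∎

*Proof of Theorem 1.2.* The first assertion is Proposition 5.3. Distinct values of $q$ give distinct solutions, and $2\theta^2B(0)/\bar u=\alpha_n$.

By Lemma 5.4, $B$ has at most one critical point. For small $Q$ we have $\Gamma=\cos2\theta+4Q\cos4\theta+O(Q^2)$. If $\cos2\theta\le0$, then $B$ increases initially, and so $B'>0$ throughout. If $\cos2\theta>0$, then $B$ decreases initially and has exactly one minimum. The counts follow. ∎

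**Remark 5.5.** Along the branch, $\alpha=\alpha_n\big(1-8q^2\sin^2\theta\cos2\theta+O(q^4)\big)$. In particular the first bifurcation is subcritical for $L>4$. This corrects Section 5.3 of the arXiv version of [BH], where all bifurcations of the uniform model are found to be supercritical. The third-order calculation there drops the projection of $(e_n\mathcal K[p_1])'$, which is not zero.

## 6. Stability of Solutions

Let $h(u)=u$. The linearization of (1.1) at a steady state is

$$w_t=\big(u\,(w/u-\alpha W*w)_x\big)_x .$$

On functions of average zero it is self-adjoint in a weighted $H^{-1}$ norm. Its quadratic form is $-\mathcal Q$, where

$$\mathcal Q(w)=\int_0^L\Big(\frac{w^2}u-\alpha\,w\,(W*w)\Big)dx .$$

We call $u$ *unstable* if $\mathcal Q(w)<0$ for some $w$ of average zero. Equivalently, the linearization has a positive eigenvalue. We call $u$ *stable* if $\mathcal Q(w)>0$ for all such $w$ that are not multiples of $u'$.

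### 6.1. Stable patterns have one spike

*Proof of Theorem 1.3(1).* Since $L>2$, Lemma 3.2 applies with $n=1$, and with any point $s$ as the centre of symmetry. Put

$$u_s(x)=u(2s-x),\qquad e_s=\tfrac12(u+u_s),\qquad o_s=\tfrac12(u-u_s).$$

Let $\phi_s$ be the normalized principal eigenfunction for the weight $e_s$. It is odd about $s$ and positive on $(s,s+L/2)$.

We choose $s$ so that $w=u\phi_s$ has average zero. If $u$ has a reflection symmetry, we take its centre. Otherwise we use that $\phi_s$ depends continuously on $s$ and that $\phi_{s+L/2}=-\phi_s$. The intermediate value theorem then provides a suitable $s$.

The odd and even parts of $w$ about $s$ are $e_s\phi_s$ and $o_s\phi_s$. Thus

$$0\le\mathcal Q(w)=\big(1-\alpha\mu(e_s)\big)\int e_s\phi_s^2-\alpha\int o_s\phi_s\;W*(o_s\phi_s).$$

The last integral vanishes in the symmetric case. If $\omega$ is non-increasing, it is non-negative, because (F) then gives $M_k\ge0$ for all $k$. In both cases $\alpha\mu(e_s)\le1$.

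By (3.1), the odd function $\psi=\log u-\log u_s$ satisfies $\psi=\alpha W*(m\psi)$, where $m$ is the logarithmic mean of $u$ and $u_s$. We have $m\le e_s$, with strict inequality where $u\ne u_s$. If $\psi\not\equiv0$, Lemma 3.2 gives

$$1\le\alpha\mu(m)<\alpha\mu(e_s)\le1,$$

which is impossible. Hence $u=u_s=e_s$.

Now $u'/u$ is an odd eigenfunction for the weight $u$, with eigenvalue $1/\alpha\ge\mu(u)$. So it is the principal eigenfunction, and a translate of $u$ lies in $\mathcal S_1^-$. ∎

### 6.2. The one-spike branch

**Lemma 6.1.** *Let $a=a_q$. If $y$ is even and $P$-periodic and $\mathcal Ly$ is constant, then $y$ is a multiple of $\partial_qa_q$.*

*Proof.* The function $y$ is smooth. So $a^\varepsilon=a+\varepsilon y$ satisfies (5.2) and the identities of Lemma 5.1 up to errors $O(\varepsilon^2)$ in every $C^k$ norm. Let $G_2^\varepsilon$ be formed from $a^\varepsilon$, and let $c$ be the constant with $G_2'=ca'$.

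The function $\psi^\varepsilon=(G_2^\varepsilon-ca^\varepsilon)'$ vanishes at $\varepsilon=0$ and satisfies $\psi^\varepsilon/a^\varepsilon-\Lambda*\psi^\varepsilon=O(\varepsilon^2)$. Its $\varepsilon$-derivative at zero is therefore an odd $P$-periodic element of the kernel of $\mathcal L$. By Lemma 3.2 this derivative equals $c_1a'$ for some $c_1$. Thus

$$(G_2^\varepsilon)'=(c+\varepsilon c_1)(a^\varepsilon)'+O(\varepsilon^2).$$

The computation in Lemma 5.2 now gives (5.3) for $a^\varepsilon$, up to $O(\varepsilon^2)$ and with the same leading coefficient. The terms of order $\varepsilon$ show that

$$Dy:=2a'y'-p'(a)\,y=2(a'y'-a''y)$$

is a polynomial of degree at most two in $a$.

The operator $D$ is injective on functions in $C^1[0,P/2]$ whose derivative vanishes at $0$. Indeed, $Dy=0$ forces $y=Ca'$, and $a''(0)\ne0$.

The functions $1$, $\partial_qa_q$ and $2a+xa'$ lie in this class. They are linearly independent, because $\partial_qa_q$ is non-constant and only the third has non-zero derivative at $P/2$. Their images under $D$ are $-p'(a)$, $(\partial_qp)(a)$ and $6p(a)-2ap'(a)$, all of degree at most two. These images therefore span all such polynomials, and $y$ is a combination of the three functions on $[0,P/2]$.

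Since $y'(P/2)=0$, the third function does not occur. Since $\mathcal L\partial_qa_q$ is constant and $\mathcal L1=1/a-1$ is not, the first does not occur either. ∎

*Proof of Theorem 1.3(2).* The last assertion follows from part 1 and Proposition 5.3.

Let $n=1$ and $a=a_q$. The form $\mathcal Q(w)$ is a positive multiple of $\int w\,\mathcal Lw$, and it splits into odd and even parts. By Lemma 3.2, the odd part is non-negative and vanishes only on multiples of $a'$.

On even functions of average zero, Lemma 6.1 shows that $\mathcal Q$ is non-degenerate when $B'(q)\ne0$, because $\partial_qa_q$ has average $\theta^2B'(q)$. The operator $\mathcal L$ is a compact perturbation of a positive one and depends continuously on $q$. So the number of negative directions is constant on each of the intervals $\{B'>0\}$ and $\{B'<0\}$. It suffices to examine one point of each.

*The interval $\{B'>0\}$.* Take $\alpha>\alpha_1$. The free energy $\int\big(u\log u-\frac\alpha2u\,(W*u)\big)$ has a minimizer with average $\bar u$, and this minimizer is a steady state [CGPS]. Its second variation is $\mathcal Q$, so it is not unstable. It is not constant, since $\mathcal Q(\cos2\theta x)<0$ at $\bar u$. By part 1 and Theorem 1.2, it is a translate of some $u_{1,q}$ with $B'(q)>0$. Hence there are no negative directions on this interval.

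*The interval $\{B'<0\}$.* If this interval is non-empty, it contains all small $q$. Put $y=\partial_qa_q-\theta^2B'(q)$, which has average zero. Then

$$\int y\,\mathcal Ly=-\theta^2B'(q)\int\frac ya .$$

As $q\to0$,

$$y=8\theta^2\cos2\theta x+O(q),\qquad \frac1a=\frac1{\bar a}-\frac{8q\theta^2}{\bar a^2}\cos2\theta x+O(q^2).$$

So $\int y/a<0$ for small $q$, and $\mathcal Q(y)<0$. ∎

## 7. All Steady States of the Uniform Model

We shall see that a steady state corresponds to a finite-gap set with prescribed values of $A_j$ and $U_j$. Finding such a set is a nonlinear problem for its endpoints. On the comb it becomes an obstacle problem for the Laplacian.

### 7.1. An obstacle problem

Let $\gamma>0$, distinct numbers $A_j\in(0,1)$, and real numbers $U_j$ be given. Put $Z_0=\gamma\pi^{-2}\sin\pi\xi\,\sinh\pi\eta$. A *supersolution* is a superharmonic function $Z$ on $\Sigma$ such that

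$$Z\ge Z_0\quad\text{in }\Sigma,\qquad Z(A_j,\eta)\ge U_j\eta\quad\text{for all }j\text{ and all }\eta>0 .$$

For a finite-gap set $E$, regard $\varphi$ as a function on the comb and define

$$Z_E=\operatorname{Im}\int_0^\zeta\varphi\,d\zeta .$$

Then $\partial_\eta Z_E=\operatorname{Re}\varphi$ and $\partial_\xi Z_E=\operatorname{Im}\varphi$.

**Lemma 7.1.** *Let $E$ be a finite-gap set.*

1. *$Z_E$ is the least supersolution for the data $(\gamma,A_j,U_j)$ of $E$, and it is convex in $\eta$.*
2. *$Z_E(A_j,\eta)=U_j\eta$ holds exactly for $\eta\le\eta_j$. The function $Z_E$ is not harmonic near any interior point of a slit.*
3. *The points $(A_j,U_j)$, $(0,0)$ and $(1,0)$ lie on the graph of a strictly concave function.*

*Proof.* Write $Z=Z_E$. The boundary values of $\varphi$ show that $Z=0$ on $\partial\Sigma$, and that $Z=U_j\eta$ on both sides of the $j$-th slit. So $Z$ is locally Lipschitz on $\overline\Sigma$.

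By (T3), $\varphi-\gamma\pi^{-1}\sin\pi\zeta$ is bounded, so $Z-Z_0=O(\eta)$. This difference is harmonic for large $\eta$ and vanishes on the sides of $\Sigma$. Expanding it in a sine series shows that it tends to zero as $\eta\to\infty$.

For real $t$, the polynomial $R_2-tR_1$ has a root in every gap, since its integral against $1/\sqrt R$ over the gap vanishes. It has degree $g+1$ and at least $g$ real roots, so all its roots are real. Hence $d\varphi/d\zeta=R_2/(2R_1)$ takes no real value in the lower half-plane. It behaves like $\lambda/2$ at infinity, so its imaginary part is negative. This says that

$$Z_{\eta\eta}=-Z_{\xi\xi}>0\quad\text{in the comb}.$$

Since $Z_\eta=U_j$ at the tip of the $j$-th slit, $Z>U_j\eta$ above the tip. Also, $Z$ is convex in $\eta$.

Let $\sigma(\eta)=Z_\xi(A_j+,\eta)-Z_\xi(A_j-,\eta)$ be the jump across the slit. It vanishes at $\eta=0$, because $\varphi$ is real on $E$. It vanishes at $\eta=\eta_j$, because $\varphi$ is continuous at the tip. The positive harmonic function $Z_{\eta\eta}$ vanishes on both sides of the slit, so Hopf's lemma gives $\sigma''>0$. Hence $\sigma<0$ on $(0,\eta_j)$. This proves part 2 and shows that $Z$ is superharmonic.

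The maximum principle now gives $Z\ge Z_0$, so $Z$ is a supersolution. If $\tilde Z$ is another, then $\tilde Z-Z$ is superharmonic in the comb and has non-negative lower limits on its boundary and at infinity. So $\tilde Z\ge Z$. This proves part 1.

Finally, $Z$ is concave in $\xi$, since $Z_{\xi\xi}<0$ off the slits and $\sigma<0$. Hence so is $\lim_{\eta\to0}Z/\eta=\operatorname{Re}\varphi(\xi)$. This function passes through the points in part 3. On the bands its derivative is $R_2/(2R_1)$, which is constant on no interval. So it is strictly concave. ∎

**Lemma 7.2.** *Let $\gamma>0$, distinct $A_j\in(0,1)$ and $U_j>0$ be given. There is a least supersolution $Z$, and $Z(A_j,\eta)=U_j\eta$ holds exactly on an interval $[0,\eta_j]$ with $0\le\eta_j<\infty$.*

*Let $E$ be the set of capacity $\gamma$ whose comb has these slits. Then $Z=Z_E$, and $U_j(E)=U_j$ whenever $\eta_j>0$.*

*Proof.* **Existence.** We seek the least non-negative superharmonic function $Z-Z_0$ that majorizes $(U_j\eta-Z_0)^+$ on the lines $\xi=A_j$. This obstacle is continuous and has bounded support.

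Extend it harmonically to the half-strips between the lines, with boundary value zero on $\partial\Sigma$. This produces a continuous obstacle on $\Sigma$ with the same non-negative superharmonic majorants. By the classical theory of reduced functions [AG], the least majorant exists and is continuous. Poisson modification shows that it is harmonic except at the points of the lines where $Z=U_j\eta$.

Let $c$ be the least non-negative concave function on $[0,1]$ with $c(A_j)\ge U_j$ for all $j$. Comparison with explicit supersolutions gives, for large $C$,

$$0\le Z-Z_0\le\min\big(\eta\,c(\xi),\ Ce^{-\pi\eta}\sin\pi\xi\big). \tag{7.1}$$

**Convexity in $\eta$.** Put

$$Z^\varepsilon(\xi,\eta)=\frac1{2\varepsilon}\int_{|\eta-\varepsilon|}^{\eta+\varepsilon}Z(\xi,t)\,dt .$$

This is the moving average in $\eta$ of the odd extension of $Z$. For a test function $\chi\ge0$ on $\Sigma$ we have $\chi^\varepsilon\ge0$ and

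$$\int_\Sigma Z^\varepsilon\Delta\chi=\int_\Sigma Z\,\Delta\chi^\varepsilon\le0 .$$

For the inequality, cut $\chi^\varepsilon$ off near $\eta=0$. The error tends to zero because $Z$ and $\chi^\varepsilon$ are both $O(\eta)$. So $Z^\varepsilon$ is superharmonic.

The averaging fixes the function $\eta$ and multiplies $Z_0$ by $\sinh(\pi\varepsilon)/(\pi\varepsilon)\ge1$. Hence $Z^\varepsilon$ is a supersolution, and $Z^\varepsilon\ge Z$. This sub-mean-value inequality shows that $Z$ is convex in $\eta$.

Now $Z(A_j,\eta)-U_j\eta$ is convex, non-negative, zero at $\eta=0$ and positive for large $\eta$. Its zero set is therefore an interval $[0,\eta_j]$.

**Identification.** The difference $Z-Z_E$ is harmonic in the comb and vanishes on $\partial\Sigma$ and at infinity. On the $j$-th slit it equals $\delta_j\eta$, where $\delta_j=U_j-U_j(E)$.

Suppose that $\delta=\max|\delta_i|$ is positive and attained at $j$. Then

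$$H=\delta\eta-\operatorname{sgn}(\delta_j)\,(Z-Z_E)$$

is harmonic and positive in the comb, and it vanishes on the $j$-th slit. Open this slit at its tip by a square root and apply Hopf's lemma. We obtain $H(A_j,\eta_j+t)\ge c_0\sqrt t$ for small $t>0$, with $c_0>0$.

But $Z$ and $Z_E$ are convex in $\eta$, hence Lipschitz in $\eta$ near $\eta_j$. This is a contradiction. So all $\delta_j$ vanish, and $Z=Z_E$. ∎

**Lemma 7.3.** *Suppose that the points $(A_j,U_j)$, $(0,0)$ and $(1,0)$ lie on the graph of a strictly concave function.*

1. *The heights $\eta_j$ are continuous and non-increasing functions of $\gamma$.*
2. *There is $\gamma_*\in(0,\infty)$ such that all heights are positive exactly when $\gamma<\gamma_*$.*
3. *If all heights vanish at $\gamma_*$, then the numbers $\gamma_j=\pi U_j/\sin\pi A_j$ all coincide.*

*Proof.* We show the dependence on $\gamma$ by a superscript. For $\gamma<\gamma'$, minimality gives

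$$Z^\gamma\le Z^{\gamma'}\le Z^\gamma+Z_0^{\gamma'}-Z_0^\gamma .$$

So the heights are non-increasing, and $Z$ depends locally uniformly continuously on $\gamma$. Contact with the obstacle is preserved in the limit, so the heights are upper semicontinuous. Harmonicity is also preserved in the limit, so by Lemma 7.1(2) they are lower semicontinuous. This proves part 1.

If $\gamma\ge\gamma_j$, then $Z\ge Z_0>U_j\eta$ on the $j$-th line, so $\eta_j=0$.

Conversely, suppose that $\eta_j=0$. By Lemmas 7.1 and 7.2, $Z$ is also the least supersolution when the $j$-th obstacle is removed. Hence $Z\le Z_0+\eta\,c_j(\xi)$, where $c_j$ is the least non-negative concave majorant of the remaining points. Evaluate this on the $j$-th line, divide by $\eta$, and let $\eta\to0$. We get

$$U_j-c_j(A_j)\le\gamma/\pi .$$

The left side is positive by strict concavity, so this fails for small $\gamma$. This proves part 2, with $\gamma_*\le\min_j\gamma_j$.

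If all heights vanish at $\gamma_*$, then $Z=Z_0$, which requires $\gamma_*\ge\max_j\gamma_j$. This proves part 3. ∎

### 7.2. The classification

*Proof of Theorem 1.4.* We work with the positive $L$-periodic solutions $a$ of (5.1).

**Step 1: every solution determines an admissible set.** The operator $\mathcal L$ is a compact perturbation of multiplication by $1/a$, so its kernel in $L^2(S^1_L)$ is finite-dimensional. By Lemma 5.1 there is a non-trivial relation $\sum_kc_kG_k'=0$. This implies

$$\sum_kc_k\big((F_k)_+-F_k\big)=0,\qquad\sum_kc_k\big(G_k-(G_k)_-\big)=0 .$$

So the almost periodic matrix $J(0)$ is stationary for a combination of Toda flows. By (T1) it lies in some $\mathfrak T(E)$. The set $E$ has at least one gap unless $a$ is constant.

The Toda trajectory $J(x)$ has period $L$, and $J(1)$ is the shift of $J(0)$. By (T2),

$$LU_j\in\mathbb Z,\qquad U_j-A_j\in\mathbb Z\qquad\text{for all }j. \tag{7.2}$$

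By Lemma 7.1(3), $U_j>0$, and $S=\{LU_j\}_j$ is an admissible set of integers. Averaging the last statement of (T2) over $x$ shows that $a$ has geometric mean $\gamma^2$.

**Step 2: the possible spectra.** Let $S$ be admissible, and let $(A_j,U_j)$ be the corresponding points. By Lemmas 7.1 and 7.2, a set $E$ with these data and capacity $\gamma$ exists exactly when all heights in the obstacle problem are positive. It is then unique up to translation. By Lemma 7.3 this happens exactly for $0<\gamma<\gamma_S:=\gamma_*$. Translating $E$ adds a constant to $b$ and leaves $a$ unchanged.

**Step 3: every point of the torus is a solution.** Fix such a set $E$. By (7.2) and (T2), the time-one map of the Toda lattice equals the shift on all of $\mathfrak T(E)$, and the time-$L$ map is the identity. So every trajectory has the form

$$a_j(x)=a(x+j),\qquad b_j(x)=b(x+j),$$

with $L$-periodic functions $a$ and $b$ that satisfy (5.2). Hence $a$ solves (5.1).

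The function $a$ determines $b$ up to a constant, and the spectrum fixes this constant. So $J\mapsto a$ embeds $\mathfrak T(E)$ in the set of solutions. We define $\mathfrak T(S,\gamma)$ to be the corresponding set of pairs $(\alpha,u)$.

By Steps 1 and 2 these tori contain all non-constant steady states. They are disjoint, because $a$ determines $E$ up to translation.

Along the $k$-th flow, $a$ changes at the rate $G_k'$, which has average zero. The flows act transitively on $\mathfrak T(E)$, so $\alpha=2\bar a/\bar u$ is constant on the torus. This proves the decomposition and part 1.

**Step 4: one gap.** Let $S=\{n\}$. The flows on the circle $\mathfrak T(E)$ are linear, so $G_2'=ca'$. The minimal period of $a$ is $1/U_1=L/n$. By Lemma 5.2, $a$ is a translate of some $a_q$.

Conversely, $a_q$ satisfies $G_2'=ca_q'$, so by (T1) its spectrum has one gap. Its minimal period identifies the label as $n$. This proves part 2.

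**Step 5: the end of a branch.** Let $\gamma\uparrow\gamma_S$. By Lemma 7.3 and (T3), the suitably translated spectra converge to a set $E^*$ in which at least one gap has closed. By Lemma 7.2, the remaining gaps keep their data.

The functions $a$ and $b$ stay bounded, because the spectra do. By (5.2), so do $(\log a)'$ and $b'$. The average of $\log a$ converges. Hence any sequence of these solutions has a subsequence that converges uniformly to a solution of (5.1).

The Jacobi matrices converge in norm, so the limit has spectrum $E^*$ and belongs to a proper subset of $S$. For the label $n=LU_j$ we have $\alpha_n=2\gamma_j^2/\bar u$. So the last assertion of part 3 follows from Lemma 7.3(3). ∎

**Example 7.4.** Any two integers in an interval $(mL,(m+1)L)$ with $m\ge1$ form an admissible set. Thus, for every $L>2$, there are two-dimensional tori of steady states. These states are not translates of $n$-spiked solutions for any $n$.

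For $L=5$ and $S=\{6,7\}$ we have $\alpha_6\ne\alpha_7$. By Theorem 1.4(3), the corresponding tori arise in a secondary bifurcation from a spiked branch.

## 8. Discussion and Future Directions

For the uniform model on the circle, the steady state problem is now solved. Despite the large supply of steady states, at most two are stable for a given $\alpha$, up to translation. These are the constant state for $\alpha<\alpha_1$, and the single spike on the part of its branch where $\alpha$ increases. For $L>4$ they coexist on the interval $\alpha_1^*<\alpha<\alpha_1$.

In particular, a steady state with two spikes is always unstable. The two-spike pattern that persisted in the long simulations of [BH] therefore reflects slow dynamics and not a stable steady state.

Outside the uniform model our results are less complete.

- The converse in Theorem 1.1 assumes linear adhesion and $M_{kn}\ge0$. We do not have a necessary and sufficient condition for all kernels.
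- The exact count and the classification rely on the Toda structure, and we do not claim them for other $h$ or $\omega$.
- Theorem 1.3 concerns linear stability. It leaves open whether a non-monotone kernel can support a stable state without reflection symmetry.

Natural next problems are the rates of coarsening near the unstable states and the corresponding classification under no-flux boundary conditions.
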